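\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\Rem}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title[Sharp Dirac--Sobolev inequalities: a short proof]{A short proof of the sharp Dirac--Sobolev inequality in dimensions two, three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

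\begin{document}

\begin{abstract}
Seo recently found the best constant and all optimizers in the inequality
\[
 \norm{D\psi}_{2d/(d+1)}\ge S_d\norm{\psi}_{2d/(d-1)}
\]
for spinors on $\R^d$, $d=2,3,4$, with a separate argument for each dimension. We give a short proof that treats the three dimensions together. It integrates a single pointwise inequality in Seo's conformal metric. A first-order estimate replaces both the polarized curvature identity in dimension three and the chiral splitting in dimension four. A monotone cutoff handles the zeros of a solution and covers the plane as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and main result}
Let $d\ge2$, and let $c_1,\dots,c_d$ be skew-Hermitian matrices on $\Sigma=\C^{2^{\lfloor d/2\rfloor}}$ with $c_jc_k+c_kc_j=-2\delta_{jk}$. We write $\ip{\cdot}{\cdot}$ for the real part of the Hermitian product on $\Sigma$, and put
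\[
 c(x)=\sum_jx_jc_j,\qquad D=\sum_jc_j\partial_j,\qquad
 p=\frac{2d}{d+1},\qquad q=\frac{2d}{d-1},\qquad \nu=q-2 .
\]
The problem is to determine
\[
 S_*=\inf_{0\ne\psi\in\X}\frac{\norm{D\psi}_p}{\norm{\psi}_q},\qquad
 \X=\{\psi\in L^q(\R^d;\Sigma):D\psi\in L^p\}.
\]
It was raised by Frank and Loss in their work on zero modes \cite{FL22,FL}, where Killing spinors were proposed as optimizers. Wang and Zhang \cite{WZ} showed that these are not optimal. Bieganowski and Mederski \cite{BM} then tested the quotient on spinors of constant direction. This bounds $S_*$ from above by the best constant $S_d$ in the scalar inequality $\norm{\partial f}_p\ge S_d\norm f_q$, where $\partial$ is the Euclidean gradient. By \cite{Aubin,Talenti}, $S_d$ is attained at $f=(1+|x|^q)^{-(d-1)/2}$, and
\[
 S_2=\pi,\qquad S_3=(18\pi)^{1/3},\qquad S_4=(12\pi^3)^{1/4}.
\]
Seo \cite{Seo} proved that this bound is the answer in low dimensions. Our purpose is to give a simpler proof of that theorem.

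\begin{theorem}[Seo]\label{thm}
For $d\in\{2,3,4\}$ and all $\psi\in\X$,
\[
 \norm{D\psi}_p\ge S_d\norm{\psi}_q .
\]
The nonzero spinors giving equality are exactly
\begin{equation}\label{eq:opt}
 \frac{\eta}{(\sigma^q+|x-x_0|^q)^{(d-1)/2}}
 \qquad\text{and}\qquad
 \frac{c(x-x_1)\eta}{(|x-x_1|^q+|\alpha x+\beta|^q)^{(d-1)/2}},
\end{equation}
with $0\ne\eta\in\Sigma$, $\sigma>0$, $\alpha\ge0$, $x_0,x_1,\beta\in\R^d$ and $\alpha x_1+\beta\ne0$. In particular, $S_d$ is the best constant.
\end{theorem}

\subsection{The coupled Euler--Lagrange system}
By a \emph{solution} we mean a pair $(U,V)\in\X\times\X$, not identically zero, with
\begin{equation}\label{eq:system}
 DU=\frac d2|V|^\nu V,\qquad DV=\frac d2|U|^\nu U .
\end{equation}
Its \emph{mass} is $\int E\,dx$, where $E=|U|^q+|V|^q$. A minimizing sequence for $S_*$ produces a solution of mass at most $2(2S_*/d)^d$ (Lemma~\ref{lem:exist}). Theorem~\ref{thm} therefore reduces to the following bound, which for $d=3,4$ is also due to Seo.

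\begin{theorem}\label{thm:mass}
For $d\in\{2,3,4\}$, every solution has mass at least $2(2S_d/d)^d$. If equality holds, then $U$ is one of the spinors \eqref{eq:opt}.
\end{theorem}

\subsection{Why one argument covers the three dimensions}
Hijazi \cite{Hijazi} bounded Dirac eigenvalues by applying the Schr\"odinger--Lichnerowicz formula in a metric built from an eigenspinor. B\"ar \cite{Bar} proved the two-dimensional counterpart, and Frank and Loss \cite{FL} used the method for zero modes on $\R^d$. Seo adapted it to \eqref{eq:system} for $d=3,4$. We take from \cite{Seo} the choice of metric, the quantities $X$, $\Theta$, $T$, the relations \eqref{eq:scal}--\eqref{eq:kato}, the multiplier $h$, and the idea of combining two divergence identities. The arguments of Section~\ref{sec:prelim} are standard and close to those in \cite{Seo}. Everything we use from that paper is proved again here.

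The main obstacle is a term $N\ge0$, which measures the distance of $U$ from the real span of $c_1V,\dots,c_dV$ and enters with the wrong sign. In \cite{Seo} it is removed for $d=4$ by passing to chiral pairs, and it is controlled for $d=3$ by a further second-order identity. Each case needs its own estimates for $h$. The plane is treated by a third method, based on rational maps.

Three observations make this case division unnecessary.
\begin{enumerate}
\item The derivative of $N$ is controlled by the twistor operator; see \eqref{eq:gradN}. The product rule then bounds the bad term, up to a divergence.
\item One lower bound for $h'+d\gamma h$, where $\gamma$ is an explicit weight, serves in all three dimensions (Lemma~\ref{lem:h}). It follows from Taylor's formula and Rolle's theorem.
\item The total flux is a gradient plus a bounded field. If we cut off along the level sets of its potential, the main cutoff term has a favorable sign. No weighted estimate near the zeros of $(U,V)$ is needed, and in the plane the cutoff term itself produces the sharp constant.
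\end{enumerate}
In the case of equality, an identity between two quadratic polynomials gives \eqref{eq:opt} directly. Like \cite{Seo}, we leave the dimensions $d\ge5$ open.

\section{Preliminaries}\label{sec:prelim}

Let $D^{-1}$ be convolution with $-c(x)/(|\Sph^{d-1}||x|^d)$. It maps $L^r$ to $L^{dr/(d-r)}$ for $1<r<d$ by the Hardy--Littlewood--Sobolev inequality, and $\partial D^{-1}$ is bounded on $L^r$ for $1<r<\infty$ by the Calder\'on--Zygmund theorem. Since $D^2=-\Delta$ and a harmonic function in $L^q$ vanishes, $\psi=D^{-1}D\psi$ for $\psi\in\X$. Hence $\X=\dot W^{1,p}(\R^d;\Sigma)$ and $S_*>0$.

The Kelvin transform $\psi_\K(x)=|x|^{-d}c(x)\psi(x/|x|^2)$ satisfies
\[
 |\psi_\K(x)|=|x|^{1-d}|\psi(x/|x|^2)|,\qquad D\psi_\K=-|x|^{-2}(D\psi)_\K\qquad(x\ne0);
\]
see \cite[Section~4]{BF}. For $\psi\in\X$ the second identity holds across the origin, because $\psi_\K\in L^q$ and a cutoff at scale $\eps$ has gradient of $L^p$ norm $O(\eps^{d/p-1})\to0$. Thus $\K$ preserves $\norm\psi_q$ and $\norm{D\psi}_p$. If $(U,V)$ is a solution, then $(U_\K,-V_\K)$ is a solution of the same mass.

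\begin{lemma}\label{lem:trial}
Every spinor in \eqref{eq:opt} has quotient $S_d$.
\end{lemma}

\begin{proof}
For real $f$ we have $|D(f\eta)|=|\partial f|\,|\eta|$, which settles the first family. In the second family, translate so that $x_1=0$; then $\beta\ne0$. The Kelvin transform of this spinor is
\[
 -\eta\,\bigl(1+|\beta|^q\,\bigl|x+\alpha|\beta|^{-2}\beta\bigr|^q\bigr)^{-(d-1)/2},
\]
which lies in the first family.
\end{proof}

We use the cocompactness of the Sobolev embedding \cite{Solimini,Tintarev} in the following form. If a bounded sequence in $\dot W^{1,p}$ does not tend to zero in $L^q$, then, after suitable translations and norm-preserving dilations, a subsequence has a nonzero weak limit.

\begin{lemma}\label{lem:exist}
There is a solution of mass at most $2(2S_*/d)^d$. If $\psi$ attains $S_*$, then $U$ can be taken to be a positive multiple of $\psi$.
\end{lemma}

\begin{proof}
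Choose $\psi_n$ with $\norm{\psi_n}_q=1$, $\norm{D\psi_n}_p\to S_*$ and $\psi_n\rightharpoonup\psi\ne0$. If an optimizer is given, take a constant sequence. Put $\varphi_n=S_*D^{-1}(|\psi_n|^\nu\psi_n)$. Then
\[
 \norm{D\varphi_n}_p=S_*,\qquad \norm{\varphi_n}_q\le1,\qquad
 \int\ip{D\psi_n}{\varphi_n}\,dx=\int\ip{\psi_n}{D\varphi_n}\,dx=S_* ,
\]
so $\norm{\varphi_n}_q\to1$. The fields $S_*^{-1}D\psi_n$ and $|\varphi_n|^\nu\varphi_n$ have $L^p$ norms tending to $1$, and so does their average, as one sees by pairing it with $\varphi_n$. By uniform convexity their difference tends to zero in $L^p$.

By Rellich's theorem, a subsequence of $(\psi_n,\varphi_n)$ converges weakly and almost everywhere to a pair $(\psi,\varphi)$. The nonlinear terms then converge weakly in $L^p$. Hence $D\psi=S_*|\varphi|^\nu\varphi$ and $D\varphi=S_*|\psi|^\nu\psi$, with $\norm\psi_q,\norm\varphi_q\le1$. Take $(U,V)=(2S_*/d)^{1/\nu}(\psi,\varphi)$ and note that $q/\nu=d$.
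\end{proof}

\begin{lemma}\label{lem:reg}
Every solution is of class $C^2$, and $\rho=(|U|^2+|V|^2)^{1/2}$ satisfies $\rho\le C(1+|x|)^{1-d}$.
\end{lemma}

\begin{proof}
We use the splitting of Brezis and Kato \cite{BK}. The pair $Z=(U,V)$ satisfies $Z=D^{-1}(MZ)$ for a matrix $M$ with $|M|\le\frac d2\rho^\nu\in L^d$. Fix $r\in(q,\infty)$, and put $M_1=M\mathbf 1_{\{\rho>k\}}$. For large $k$, the operator $D^{-1}M_1$ has norm less than $1$ on both $L^q$ and $L^r$. Since $(M-M_1)Z\in L^p\cap L^\infty$, its image under $D^{-1}$ lies in $L^q\cap L^r$. The Neumann series now gives $Z\in L^r$.

Consequently $Z\in W^{1,r}$ for all large $r$, so $Z$ is H\"older continuous. The map $\xi\mapsto|\xi|^\nu\xi$ has a locally H\"older derivative, and two applications of the Schauder estimates give $Z\in C^2$. The decay follows because the solution $(U_\K,-V_\K)$ is bounded near $0$.
\end{proof}

\section{Pointwise identities}

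Fix a solution. On the open set $\Omega=\{\rho>0\}$ put
\[
 \lambda=\frac E{\rho^2},\qquad w=\frac{\rho^2}{\lambda^{d-1}},\qquad
 z=\frac{|V|^2-|U|^2}{\rho^2},\qquad \tau=\frac{|V|^q-|U|^q}{E}.
\]
These functions are $C^2$ on $\Omega$, and $E=w\lambda^d$. Since $\lambda\le\rho^\nu$, the function $\lambda$ tends to zero at $\partial\Omega$ and at infinity. We extend it by zero.

\subsection{The amplitude variables}
If $|V|/|U|=e^{(d-1)s}$, then $z=\tanh((d-1)s)$ and $\tau=\tanh(ds)$. We regard $\tau$ and the quantities
\begin{equation}\label{eq:profiles}
\begin{gathered}
 w=\Bigl[\Bigl(\frac{1+z}2\Bigr)^{q/2}+\Bigl(\frac{1-z}2\Bigr)^{q/2}\Bigr]^{1-d}
  =\frac{2(1-\tau^2)^{(d-1)/2}}{(1-z^2)^{d/2}},\\
 \gamma=\frac{\tau-z}{1-z^2}=\frac{\sinh s\,\cosh((d-1)s)}{\cosh(ds)},\qquad
 Q=\frac{1-\tau^2}{1-z^2}=\frac{\cosh^2((d-1)s)}{\cosh^2(ds)}
\end{gathered}
\end{equation}
as continuous functions of $z\in[-1,1]$. They satisfy $1\le w\le2$, $0\le Q\le1$, $w\in C^1[-1,1]$, and
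\begin{equation}\label{eq:derivs}
 \tau'=\frac d{d-1}Q,\qquad w'=-d\gamma w .
\end{equation}

\subsection{The conformal metric}
Give $\Omega$ the metric $g=\lambda^2dx^2$, and express vectors and spinors in the orthonormal frame $\lambda^{-1}\partial_j$. The symbols $\nabla$, $\Div$, $\Scal$, $D_g$ and $d\mu=\lambda^d\,dx$ refer to $g$. The twistor operator is $\T_j=\nabla_j+\frac1dc_jD_g$. We write $\ip{c\,\xi}{\eta}$ for the vector with components $\ip{c_j\xi}{\eta}$.

We need the standard formulas for a conformal change of metric (see \cite{BFGK,Hijazi}),
\begin{equation}\label{eq:conf}
\begin{gathered}
 D_g=\lambda^{-(d+1)/2}D\,\lambda^{(d-1)/2},\qquad
 \T_j=\lambda^{-1/2}\Bigl(\partial_j+\frac1dc_jD\Bigr)\lambda^{-1/2},\\
 \frac{\Scal}{d(d-1)}=\frac{d-2}d|\nabla\log\lambda|^2-\frac2d\Div\nabla\log\lambda .
\end{gathered}
\end{equation}
We also need the Schr\"odinger--Lichnerowicz formula $D_g^2=\nabla^*\nabla+\frac14\Scal$. Since $|\T\varphi|^2=|\nabla\varphi|^2-\frac1d|D_g\varphi|^2$, it gives, for every $C^2$ spinor $\varphi$,
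\begin{equation}\label{eq:SL}
 \Div\Bigl(\frac12\nabla|\varphi|^2+\ip{c\,D_g\varphi}{\varphi}\Bigr)
 =|\T\varphi|^2-\frac{d-1}d|D_g\varphi|^2+\frac14\Scal|\varphi|^2 .
\end{equation}

Put $H=U/\rho$ and $J=V/\rho$, so that $|H|^2=\frac{1-z}2$ and $|J|^2=\frac{1+z}2$. Define
\[
\begin{gathered}
 P=2\ip{c\,J}{H},\qquad X=\nabla z-P,\qquad N=1-z^2-|P|^2,\qquad \Theta=|X|^2+N,\\
 T=|\T H|^2+|\T J|^2,\qquad \Rem=\gamma^2\Theta-\frac4{d(d-1)}T .
\end{gathered}
\]
The spinors $c_jJ$ are orthogonal and have length $|J|$, so $N\ge0$ by Bessel's inequality. At a point where $z=\pm1$, all of $P$, $\nabla z$, $N$, $\nabla N$ and $\Theta$ vanish.

\begin{lemma}\label{lem:id}
The fields $P$, $X$, $\gamma P$ and $\gamma X$ are $C^1$ on $\Omega$, and
\begin{gather}
 \frac{\Scal}{d(d-1)}=1+\Rem-\frac2{d-1}\Div(\gamma X),\label{eq:scal}\\
 \Div P=-d\tau+d\gamma\,P\cdot\nabla z,\qquad
 |\Div X-d\gamma\,X\cdot\nabla z|\le4T,\label{eq:div}\\
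 |X|^2\le4(1-z^2)T,\label{eq:kato}\\
 |\nabla N-2\gamma N\nabla z|\le4\sqrt{NT}.\label{eq:gradN}
\end{gather}
\end{lemma}

\begin{proof}
We have $(U,V)=\lambda^{(d-1)/2}w^{1/2}(H,J)$, together with $|V|^\nu/\lambda=1+(1-z)\gamma$ and $|U|^\nu/\lambda=1-(1+z)\gamma$. By \eqref{eq:derivs} and \eqref{eq:conf}, the system becomes
\begin{equation}\label{eq:DH}
\begin{aligned}
 D_gH&=\tfrac d2(J+\gamma\Xi_-), &\qquad \Xi_-&=c(\nabla z)H+(1-z)J,\\
 D_gJ&=\tfrac d2(H+\gamma\Xi_+), &\qquad \Xi_+&=c(\nabla z)J-(1+z)H .
\end{aligned}
\end{equation}
With $L=1-z^2-P\cdot\nabla z$, the Clifford relations give
\[
\begin{gathered}
 |\Xi_\pm|^2=\tfrac{1\pm z}2\,\Theta,\qquad \ip{\Xi_-}{J}=-\ip{\Xi_+}{H}=\tfrac12L,\\
 \ip{c\,\Xi_-}{H}=-\tfrac{1-z}2X,\qquad \ip{c\,\Xi_+}{J}=-\tfrac{1+z}2X .
\end{gathered}
\]
Therefore $\Div P=2\ip{D_gJ}{H}-2\ip{J}{D_gH}=-d(z+\gamma L)$, which is the first part of \eqref{eq:div}. Moreover,
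\begin{equation}\label{eq:currents}
 4\ip{c\,D_gH}{H}=d\bigl(P-(1-z)\gamma X\bigr),\qquad
 4\ip{c\,D_gJ}{J}=-d\bigl(P+(1+z)\gamma X\bigr).
\end{equation}
The fields $P$ and $X$ are $C^1$ by definition. Adding the formulas \eqref{eq:currents} shows that $\gamma X$ is $C^1$, and hence so is $\gamma P=-\frac1d\nabla\log w-\gamma X$.

It also follows from \eqref{eq:currents} that
\[
 4\ip{\T H}{H}=-\bigl(1+(1-z)\gamma\bigr)X,\qquad 4\ip{\T J}{J}=\bigl(1-(1+z)\gamma\bigr)X .
\]
Thus $X=2(1-z)\ip{\T J}{J}-2(1+z)\ip{\T H}{H}$, and the Cauchy--Schwarz inequality gives \eqref{eq:kato}.

Next apply \eqref{eq:SL} to $H$ and to $J$, and insert \eqref{eq:currents} and the value of $\Div P$. The terms containing $L$ cancel. With $\Lambda=\Scal-d(d-1)(1+\gamma^2\Theta)$ we obtain
\begin{align*}
 -\Div\bigl(X+d(1-z)\gamma X\bigr)&=4|\T H|^2+\tfrac{1-z}2\Lambda,\\
 \Div\bigl(X-d(1+z)\gamma X\bigr)&=4|\T J|^2+\tfrac{1+z}2\Lambda .
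\end{align*}
The sum of these equations is \eqref{eq:scal}. Eliminating $\Lambda$ instead gives
\[
 \Div X-d\gamma\,X\cdot\nabla z=2(1-z)|\T J|^2-2(1+z)|\T H|^2,
\]
which proves the second part of \eqref{eq:div}.

Finally, $N=\mathcal N(H,J)$ for the spin-invariant quartic polynomial
\[
 \mathcal N(\xi,\eta)=4|\xi|^2|\eta|^2-4|\ip{c\,\eta}{\xi}|^2=4|\eta|^2|\xi^\perp|^2=4|\xi|^2|\eta^\perp|^2 .
\]
Here $\xi^\perp$ is the part of $\xi$ orthogonal to all $c_j\eta$, and $\eta^\perp$ is the part of $\eta$ orthogonal to all $c_j\xi$. The gradient of $\mathcal N$ at $(H,J)$ is $8(|J|^2H^\perp,|H|^2J^\perp)$. It has length $4\sqrt N$ and is orthogonal to $(c_kJ,0)$ and $(0,c_kH)$. By \eqref{eq:DH}, up to real multiples of these two vectors,
\[
 \nabla_k(H,J)=(\T_kH,\T_kJ)+\frac\gamma2(\nabla_kz)(H,J)-\frac\gamma2\sum_{j\ne k}(\nabla_jz)(c_kc_jH,c_kc_jJ).
\]
The last sum is an infinitesimal rotation, so it does not change $\mathcal N$. By homogeneity, the middle term contributes $2\gamma N\nabla_kz$ to $\nabla_kN$. The first term gives the bound \eqref{eq:gradN}.
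\end{proof}

\section{Mass bounds}

From now on $d\in\{2,3,4\}$. We bound the remainder $\Rem$ in \eqref{eq:scal} in two ways, and then integrate a convex combination of the two bounds.

\subsection{Two bounds for the remainder}
Put
\[
 F(z)=\int_0^z(1-r^2)^{d/2-1}\,dr,\qquad
 F_*(\tau)=\frac{2(d-1)}{d\,\omega}\int_0^\tau(1-r^2)^{(d-3)/2}\,dr,
\]
where $\omega$ is fixed by $F_*(1)=F(1)$. For $d=2,3,4$ respectively,
\[
 \omega=\frac\pi2,\ \frac{16}{3\pi},\ \frac{9\pi}{16},\qquad\text{and in each case}\qquad \omega|\Sph^d|=2(2S_d/d)^d .
\]
Define
\[
 h(z)=\frac{F_*(\tau(z))-F(z)}{(1-z^2)^{d/2}},\qquad \kappa=\frac2\omega-1,\qquad \theta_*=\frac{d+2}{2d}.
\]
The values of $\kappa$ are $0.273\ldots$, $0.178\ldots$ and $0.131\ldots$, so $0<\kappa<1/d$.

\begin{proposition}\label{prop:two}
There is a constant $\eps_d>0$ such that, on $\Omega$,
\begin{equation}\label{eq:first}
 \Rem\le\theta_*\Bigl[\frac w\omega-1-\frac\kappa2Q\Theta-\Div\bigl(h\,(P-X)\bigr)\Bigr]-\eps_dT .
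\end{equation}
For $d=3,4$ we also have, with $C_3=3/16$ and $C_4=7/144$,
\begin{equation}\label{eq:second}
 \Rem\le C_dQ\Theta-\frac1{2d}\Div(\gamma NP).
\end{equation}
\end{proposition}

\begin{proof}
We have $(P-X)\cdot\nabla z=|P|^2-|X|^2=1-z^2-\Theta$. Hence \eqref{eq:div} gives
\[
 |\Div(P-X)+dz+d\gamma\Theta|\le4T .
\]
By the product rule and Lemma~\ref{lem:h} below,
\begin{align*}
 \Div\bigl(h\,(P-X)\bigr)&\le(1-z^2)h'-dzh-(h'+d\gamma h)\Theta+4|h|T\\
 &\le\frac w\omega-1-\Bigl(\frac{\gamma^2}{\theta_*}+\frac\kappa2Q\Bigr)\Theta+\frac4d\Bigl(1-\frac1\omega\Bigr)T .
\end{align*}
This is \eqref{eq:first} with $\eps_d=\frac4{d(d-1)}\bigl[1-(d-1)\theta_*(1-1/\omega)\bigr]$. For $d=2,3,4$ the bracket equals $\frac2\pi$, $\frac{5\pi}{16}-\frac23$ and $\frac4\pi-\frac54$, which are all positive.

Now let $d\in\{3,4\}$. Where $z=\pm1$, inequality \eqref{eq:second} says only that $T\ge0$. Elsewhere put $m=(1-z^2)\gamma^2$. By \eqref{eq:div}, \eqref{eq:gradN} and $|P|^2\le1-z^2$,
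\[
 \Div(\gamma NP)\le\bigl(\gamma'+(d+2)\gamma^2\bigr)NP\cdot\nabla z-d\gamma\tau N+4\sqrt{mNT}.
\]
The last term is at most $4mN+T$. Since $|X|^2\le4T$,
\[
 NP\cdot\nabla z=(1-z^2)N-N^2+NP\cdot X\le(1-z^2)N+\tfrac14|P|^2|X|^2\le(1-z^2)(N+T).
\]
Lemma~\ref{lem:gamma} below therefore gives
\[
 \Div(\gamma NP)\le\Bigl(\frac Q{d-1}+(d+1)m\Bigr)(N+T)-2d\gamma^2N-d(d-2)mN+4mN+T .
\]
By \eqref{eq:kato}, $\gamma^2\Theta\le\gamma^2N+4mT$. Adding $2d$ times this inequality, we find
\[
 2d\gamma^2\Theta+\Div(\gamma NP)\le\Bigl(\frac Q{d-1}+(5+3d-d^2)m\Bigr)N+\Bigl(1+\frac Q{d-1}+(9d+1)m\Bigr)T .
\]
Use the two bounds on $m$ in Lemma~\ref{lem:gamma}. The coefficient of $N$ is at most $\frac98Q$ for $d=3$ and $\frac7{18}Q$ for $d=4$. The coefficient of $T$ is at most $\frac{55}{18}$ and $\frac{239}{96}$ respectively, which in both cases is less than $\frac8{d-1}$. Dividing by $2d$ and using $N\le\Theta$ proves \eqref{eq:second}.
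\end{proof}

It remains to supply the two facts about functions of one variable.

\begin{lemma}\label{lem:h}
The function $h$ belongs to $C^1[-1,1]$ and satisfies
\[
 (1-z^2)h'-dzh=\frac w\omega-1,\qquad
 h'+d\gamma h\ge\frac{\gamma^2}{\theta_*}+\frac\kappa2Q,\qquad
 |h|\le\frac1d\Bigl(1-\frac1\omega\Bigr).
\]
\end{lemma}

\begin{proof}
Since $h$ is odd, we may take $z\ge0$; then $\tau\ge z$. By \eqref{eq:profiles} and \eqref{eq:derivs}, the derivative of $F_*(\tau(z))$ is $(1-z^2)^{d/2-1}w/\omega$. Hence
\begin{equation}\label{eq:hint}
 (1-z^2)^{d/2}h(z)=\int_z^1(1-r^2)^{d/2-1}\Bigl(1-\frac{w(r)}\omega\Bigr)dr .
\end{equation}
This gives the differential equation. The substitution $r=1-(1-z)r_1$, $0\le r_1\le1$, shows that $h$ is $C^1$ up to $z=1$.

The equation can be written as $(1-z^2)(h'+d\gamma h)=w/\omega-1+d\tau h$. Multiplying by $(1-z^2)^{d/2}$, we get
\begin{equation}\label{eq:taylor}
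 (1-z^2)^{d/2+1}(h'+d\gamma h)=\Psi(\tau)+d\int_z^\tau(\tau-r)(1-r^2)^{d/2-1}\,dr,
\end{equation}
where
\[
 \Psi(\tau)=\frac2\omega(1-\tau^2)^{(d-1)/2}-(1-\tau^2)^{d/2}+d\tau\bigl(F_*(\tau)-F(\tau)\bigr).
\]
For $z<r<\tau$, concavity gives $1-r^2\ge(1-z^2)(\tau-r)/(\tau-z)$. So the last term in \eqref{eq:taylor} is at least
\[
 \frac{2d}{d+2}(1-z^2)^{d/2-1}(\tau-z)^2=(1-z^2)^{d/2+1}\frac{\gamma^2}{\theta_*}.
\]

To bound $\Psi$, note that $\Psi'=d(F_*-F)$. The function $\Psi_1=\Psi-\kappa(1-\tau^2)^{(d+1)/2}$ therefore vanishes together with its derivative at $\tau=0$ and at $\tau=1$. With $y=\sqrt{1-\tau^2}$,
\[
 \Psi_1''=y^{d-3}\bigl[(d-1)(1-d\kappa)-dy+d(d+1)\kappa y^2\bigr].
\]
The bracket is quadratic in $y$, so $\Psi_1''$ has at most two zeros in $(0,1)$. By Rolle's theorem, $\Psi_1$ has none. Since $d\kappa<1$, it is positive near $\tau=1$, and thus on all of $(0,1)$. Consequently
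\[
 \Psi(\tau)\ge\kappa(1-\tau^2)^{(d+1)/2}=\frac\kappa2\,wQ\,(1-z^2)^{d/2+1}.
\]
As $w\ge1$, the lower bound for $h'+d\gamma h$ follows.

In particular $(h/w)'\ge0$, so $h\ge0$ on $[0,1]$. For the upper bound, Jensen's inequality with $a=\frac{1+z}2$ gives
\[
 \frac1w=\bigl(a\cdot a^{1/(d-1)}+(1-a)(1-a)^{1/(d-1)}\bigr)^{d-1}\le a^2+(1-a)^2=\frac{1+z^2}2 .
\]
Thus $w\ge2/(1+z^2)\ge2-z\ge\omega-(\omega-1)z$ on $[0,1]$, that is, $1-w/\omega\le(1-1/\omega)z$. Inserting this in \eqref{eq:hint} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:gamma}
For $d\ge3$ and $|z|<1$, the function $m=(1-z^2)\gamma^2$ satisfies
\[
 (1-z^2)\gamma'=\frac Q{d-1}-m,\qquad \gamma\tau\ge2\gamma^2+(d-2)m,\qquad
 m\le\min\Bigl\{\frac1{2d^2},\frac Q{2(d-1)^2}\Bigr\}.
\]
\end{lemma}

\begin{proof}
From $\tau=z+(1-z^2)\gamma$ we get $Q=1-2z\gamma-m$ and $\tau'=Q+m+(1-z^2)\gamma'$. Now \eqref{eq:derivs} gives the first formula.

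For the rest we may take $s>0$. Then $\tau/\gamma=1+z/\tanh s$. By the concavity of $\tanh$,
\[
 z-\tanh s\ge(d-2)s(1-z^2)\ge(d-2)(1-z^2)\tanh s,
\]
which proves the second claim. Finally,
\[
 m=\frac{\sinh^2s}{\cosh^2(ds)}=\frac{Q\sinh^2s}{\cosh^2((d-1)s)},
\]
and for $n\ge2$ we have $\cosh(ns)=1+2\sinh^2(ns/2)\ge1+\frac{n^2}2\sinh^2s\ge\sqrt2\,n\sinh s$.
\end{proof}

\subsection{Integration}
Put
\[
 A=\mu(\Omega),\qquad K=\frac1\omega\int_{\R^d}E\,dx=\int_\Omega\frac w\omega\,d\mu .
\]
Since $1\le w\le2$, we have $0<A<\infty$. The inequality in Theorem~\ref{thm:mass} says that $K\ge|\Sph^d|$.

\begin{proposition}\label{prop:mass}
Every solution has $K\ge|\Sph^d|$. If equality holds, then $\Omega=\R^d$, $T=\Theta=0$, and $\lambda^{-1}\le C(1+|x|^2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: The pointwise inequality.} Let $t=K/A$ and $\theta=(t^{2/d}-1)/(t-1)$, with $\theta=2/d$ if $t=1$. This choice gives
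\begin{equation}\label{eq:theta}
 \int_\Omega\Bigl(1+\theta\Bigl(\frac w\omega-1\Bigr)\Bigr)d\mu=At^{2/d}=A^{1-2/d}K^{2/d}.
\end{equation}
Put $\delta=1-\theta/\theta_*$. For $d=2$ we have $\theta=1$ and $\delta=0$. For $d=3,4$, the slope $\theta$ decreases with $t$, and $t\in[1/\omega,2/\omega]\subset[\frac12,\frac65]$. Evaluation at the endpoints gives
\[
\begin{array}{llll}
 d=3:\quad&0.64<\theta<0.75,\quad&0<\delta<\frac14,\quad&\theta\kappa/2>0.05>\delta C_3,\\[3pt]
 d=4:\quad&0.47<\theta<0.59,\quad&0<\delta<\frac25,\quad&\theta\kappa/2>0.02>\delta C_4 .
\end{array}
\]
Add $1-\delta$ times \eqref{eq:first} to $\delta$ times \eqref{eq:second}; for $d=2$ only \eqref{eq:first} is used. Insert the result in \eqref{eq:scal}, and express $\Scal$ by \eqref{eq:conf}. For some $\eps>0$ we obtain
\begin{equation}\label{eq:main}
 \frac{d-2}d|\nabla\log\lambda|^2+\eps(T+Q\Theta)\le1+\theta\Bigl(\frac w\omega-1\Bigr)+\frac2d\Div Y,
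\end{equation}
with the $C^1$ field
\[
 Y=\nabla\log\lambda-\frac d{d-1}\gamma X-\frac d2\theta h\,(P-X)-\frac\delta4\gamma NP .
\]

\emph{Step 2: The cutoff.} Since $X=\nabla z-P$, we can write $Y=\nabla\phi+B$, where $B$ is a bounded multiple of $P$ and
\[
 \phi=\log\lambda+\int_0^z\Bigl(\frac d2\theta h(r)-\frac d{d-1}\gamma(r)\Bigr)dr+\text{const}.
\]
Choose the constant so that $\phi>0$ on some ball in $\Omega$. As $\phi-\log\lambda$ is bounded, the functions
\[
 \chi_k=\min\{1,(1+\phi/k)_+\}
\]
are Lipschitz with compact support in $\Omega$. They increase to $1$ and satisfy $\nabla\chi_k\cdot\nabla\phi=k|\nabla\chi_k|^2$ almost everywhere. With norms taken in $L^2(d\mu)$,
\[
 \int_\Omega\chi_k\Div Y\,d\mu=-k\norm{\nabla\chi_k}^2-\int_\Omega B\cdot\nabla\chi_k\,d\mu
 \le-(k-\sqrt k)\norm{\nabla\chi_k}^2+\frac{\norm B^2}{4\sqrt k}.
\]
Multiply \eqref{eq:main} by $\chi_k$, integrate, and let $k\to\infty$. By \eqref{eq:theta},
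\begin{equation}\label{eq:integrated}
 \frac{d-2}d\norm{\nabla\log\lambda}^2+\frac2d\liminf_{k\to\infty}k\norm{\nabla\chi_k}^2+\eps\int_\Omega(T+Q\Theta)\,d\mu\le A^{1-2/d}K^{2/d}.
\end{equation}

\emph{Step 3: The sharp constant.} For $d=3,4$, put $\zeta=\lambda^{(d-2)/2}$. The first term of \eqref{eq:integrated} equals $\frac4{d(d-2)}\int_\Omega|\partial\zeta|^2\,dx$. It is finite, so $\zeta\in\dot H^1(\R^d)$, being the limit of $(\zeta-1/n)_+$. The sharp Sobolev inequality \cite{Aubin,Talenti,Lieb} states that
\[
 \frac4{d(d-2)}\int|\partial\zeta|^2\,dx\ge|\Sph^d|^{2/d}\Bigl(\int\zeta^{2d/(d-2)}\,dx\Bigr)^{1-2/d}=|\Sph^d|^{2/d}A^{1-2/d},
\]
with equality only for multiples of $(r^2+|x-x_0|^2)^{-(d-2)/2}$, $r>0$. Hence $K\ge|\Sph^d|$, and equality forces $\lambda^{-1}\le C(1+|x|^2)$.

For $d=2$, suppose that $\rho\le C|x|^{-n}$ at infinity. By Lemma~\ref{lem:reg}, this holds with $n=1$. Since $\lambda\le\rho^2$, the function $\chi_k$ equals $1$ on a fixed disk and vanishes outside a concentric disk of radius $Ce^{k/(2n)}$. The planar Dirichlet integral is conformally invariant, so the capacity of this annulus gives
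\[
 \norm{\nabla\chi_k}^2\ge\frac{2\pi}{k/(2n)+C}.
\]
By \eqref{eq:integrated}, $K\ge4\pi n\ge|\Sph^2|$. If the solution has a zero, translate it to the origin and apply the Kelvin transform. The new solution has the same mass and decays with $n=2$, so $K\ge8\pi$. Thus $K=4\pi$ implies that neither $(U,V)$ nor $(U_\K,-V_\K)$ has a zero. It follows that $\rho^{-1}\le C(1+|x|)$, and hence $\lambda^{-1}\le C(1+|x|^2)$.

In every dimension, $K=|\Sph^d|$ also forces the third term of \eqref{eq:integrated} to vanish. By continuity $T=Q\Theta=0$. Since $Q>0$ for $|z|<1$ and $\Theta=0$ for $z=\pm1$, we conclude that $\Theta=0$.
\end{proof}

\section{Cases of equality}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
The inequality is Proposition~\ref{prop:mass}. Assume equality, and put
\[
 (u,v)=\lambda^{-1/2}(H,J)=E^{-1/2}(U,V).
\]
Then
\begin{equation}\label{eq:recover}
 |u|^2+|v|^2=\lambda^{-1}\le C(1+|x|^2),\qquad U=\frac u{(|u|^q+|v|^q)^{(d-1)/2}} .
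\end{equation}
By \eqref{eq:system}, neither $u$ nor $v$ vanishes identically.

Since $T=0$, \eqref{eq:conf} gives $\partial_ju=-\frac1dc_jDu$. Taking the divergence yields $\Delta u=\frac1d\Delta u$, so $u$ is harmonic. By its growth, $u$ is affine. Thus $Du=-d\eta$ is constant and $u=\xi+c(x)\eta$. The same argument applies to $v$.

We claim that $u$ is constant or has a zero. Let $a=|u|^2$ and $b=|v|^2$; these are polynomials of degree at most two. From $\Theta=0$ we get $|\nabla z|^2=1-z^2$. Since $z=(b-a)/(a+b)$ and $\lambda^{-1}=a+b$, this means
\begin{equation}\label{eq:poly}
 |a\,\partial b-b\,\partial a|^2=ab .
\end{equation}
Suppose the claim fails. Then $a=|\eta|^2|x-x_1|^2+a_0$ with $\eta\ne0$ and $a_0>0$, so $a$ is irreducible over $\R$. We have $|\partial a|^2=4|\eta|^2(a-a_0)$, and therefore \eqref{eq:poly} shows that $a$ divides $b^2$. Hence $b$ is a constant multiple of $a$, and \eqref{eq:poly} gives $b=0$. This contradiction proves the claim. By symmetry it holds for $v$ as well.

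Each of $u$ and $v$ is thus either a nonzero constant or of the form $c(x-x_1)\eta$ with $\eta\ne0$. If $u$ is constant, then $v$ is not, because $U\in L^q$, and \eqref{eq:recover} gives the first family in \eqref{eq:opt}. Otherwise $u=c(x-x_1)\eta$, and we can write $|v|=|\eta|\,|\alpha x+\beta|$ with $\alpha\ge0$. Here $\alpha x_1+\beta\ne0$, since $u$ and $v$ have no common zero. Now \eqref{eq:recover} gives the second family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Lemma~\ref{lem:exist} and Theorem~\ref{thm:mass} give $S_*\ge S_d$. By Lemma~\ref{lem:trial}, $S_*=S_d$ and every spinor in \eqref{eq:opt} is an optimizer. Conversely, let $\psi$ be an optimizer. By Lemma~\ref{lem:exist}, a positive multiple of $\psi$ is the first component of a solution of mass at most $2(2S_d/d)^d$. Theorem~\ref{thm:mass} shows that $\psi$ has the form \eqref{eq:opt}.
\end{proof}

\end{document}
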